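# Greedy, Delete, Repeat: A Short Proof that FPT Algorithms Beat 1/2 for Non-Monotone Submodular Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein and Zhao proved that a non-negative submodular function on $n$ elements can be maximized over sets of size at most $k$, within a factor $0.539$, in time $2^{\tilde O(k)}n$. We give a half-page proof from the definition of submodularity. The algorithm runs greedy, branches on which of the selected elements to delete, and starts again. It is deterministic and achieves ratio $0.541$ in time $2^{O(k)}n$. Deeper branching gives the optimal ratio $1-1/e$, still in time $2^{\tilde O(k)}n$. Separately, we give a short proof of their random-order streaming guarantee and improve its constant for symmetric functions from $0.5029$ to $0.505-\varepsilon$.

## 1. Introduction

Let $E$ be a set of $n$ elements and let $f:2^E\to\mathbb R_{\ge0}$ be *submodular*:
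$$f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)\qquad\text{for all }X,Y\subseteq E.$$
We assume neither monotonicity nor $f(\emptyset)=0$. Given $1\le k\le n$ and a unit-cost value oracle for $f$, we want to approximate $\mathrm{OPT}=\max_{|S|\le k}f(S)$.

### Previous results

For monotone $f$, greedy achieves ratio $1-1/e$ [NWF78]. No fixed-parameter tractable (FPT) algorithm, meaning one with running time $h(k)\,\mathrm{poly}(n)$, beats this by a constant [NW78].

For general $f$, polynomial time gives $0.401$ [BF24], and about $0.46$ in a recent preprint [AD26]. Polynomially many queries cannot beat $0.478$ [Qi24]. FPT algorithms do better:

- The streaming algorithm of Alaluf, Ene, Feldman, Nguyen and Suh [AEFNS20] gives $1/2-\varepsilon$.
- The main theorem of Rubinstein and Zhao [RZ22, Theorem 1.1] gives **ratio $0.539$ with $2^{\tilde O(k)}n$ time and queries**. Its proof combines random filtering, recursive post-processing and two factor-revealing convex programs.
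- Nematollahi, Vladu and Zhao [NVZ25] obtain $1-1/e-\varepsilon$ in time $2^{\tilde O(k/\mathrm{poly}(\varepsilon))}n$, even under a matroid constraint of rank $k$. Their proof combines random filtering, the multilinear extension, continuous greedy, rounding, and recursion on contracted instances.

The last two are the only proofs of the Rubinstein–Zhao theorem that we know of. Both algorithms are randomized.

### What is new

Our main contribution is a short proof of the following statement.

**Theorem 1.** *For every integer $m\ge1$, a deterministic algorithm using $O(2^{(m-1)k}kn)$ time and queries finds a set $S$ with $|S|\le k$ and*
$$f(S)\ \ge\ \Big(1-\frac1m\Big)\Big(1-\Big(1-\frac1k\Big)^k\Big)\mathrm{OPT}\ \ge\ \Big(1-\frac1m\Big)\Big(1-\frac1e\Big)\mathrm{OPT}.$$

For $m=7$ the ratio is at least $\frac67(1-1/e)>0.541$ and the time is $O(64^k kn)$. This proves the Rubinstein–Zhao theorem in full, for every $k$.

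Taking $m=\lceil1/\varepsilon\rceil$ gives the ratio of [NVZ25] for a cardinality constraint, without randomness and without logarithms in the exponent.

The dependence $2^{O(k)}$ is optimal up to the constant in the exponent. For $k=n$, any fixed ratio above $1/2$ requires $2^{\Omega(n)}$ queries [FMV11].

Section 2 contains the whole proof of Theorem 1. Section 3 removes the loss of $\varepsilon$, and Section 4 treats the streaming algorithm of [RZ22]. No proof relies on a cited result. We do not treat matroids or the lower bounds of [RZ22].

### The idea and its sources

The classical greedy analysis [NWF78] needs only two properties of an optimal set $O$:

1. All of $O$ is available to greedy.
2. Adding greedy's elements to $O$ does not lower its value by much.

Gupta, Roth, Schoenebeck and Talwar [GRST10], following Lee et al. [LMNS09], handle non-monotonicity by running greedy several times and deleting its output each time. They use the fact that disjoint sets cannot all do much harm to $O$. This is Lemma 2 below, a special case of [BFNS14, Lemma 2.2]. Rubinstein and Zhao apply it, as we do, to the most harmful subset of each set.

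Deleting the whole output destroys property 1. The analyses in [RZ22, NVZ25] also split $O$, into a part that is guessed and a part that is approximated, and must account for both.

We instead guess and delete only the *non-optimal* elements of the output, and then restart from the empty set. The optimum is never split, so some run has both properties and the classical analysis applies to it.

## 2. Proof of Theorem 1

Write $T+u=T\cup\{u\}$ and $f(X\mid A)=f(A\cup X)-f(A)$. If the sets $X_j\setminus A$ are pairwise disjoint, then
$$f(X_1\cup\dots\cup X_r\mid A)\le\sum_{j=1}^r f(X_j\mid A).\tag{1}$$
For $r=2$ this is submodularity applied to $A\cup X_1$ and $A\cup X_2$. The general case follows by induction.

**Lemma 2.** *If $T_1\setminus A,\dots,T_m\setminus A$ are pairwise disjoint, then $\sum_{j=1}^m f(A\cup T_j)\ge(m-1)f(A)$.*

*Proof.* By (1) and non-negativity, $\sum_j f(T_j\mid A)\ge f(\bigcup_jT_j\mid A)\ge-f(A)$. ∎

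**The algorithm.** Call Search$(E,m)$ and output the best recorded set. Ties are broken by a fixed rule.

> **Greedy$(U)$.** Start with $T=\emptyset$. Repeat $k$ times: replace $T$ by a set of largest value among $T$ and the sets $T+u$ with $u\in U$. Return $T$.
>
> **Search$(U,t)$.** Record $S=\text{Greedy}(U)$. If $t>1$, call Search$(U\setminus D,\,t-1)$ for every $D\subseteq S$.

**Running time.** There are at most $1+2^k+\dots+2^{(m-1)k}\le2\cdot2^{(m-1)k}$ calls. Setting up a call and running its Greedy costs $O(kn)$.

**Value.** Let $O$ be an optimal set. Follow the path of the recursion that always chooses $D=S\setminus O$, and let $S_1,\dots,S_m$ be the sets recorded on it. Every ground set on this path contains $O$. The sets $S_j\setminus O$ are pairwise disjoint, since each is deleted before the later runs.

Choose $T_j\subseteq S_j$ to minimize $f(O\cup T_j)$. By Lemma 2, some $j$ satisfies
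$$v:=f(O\cup T_j)\ge(1-1/m)\,\mathrm{OPT}.$$
Consider any step $T\to T'$ of the greedy run that produces $S_j$. Then
$$v-f(T)\ \le\ f(O\mid T)\ \le\ \sum_{o\in O}f(o\mid T)\ \le\ k\big(f(T')-f(T)\big).$$
The first inequality holds because $T\subseteq S_j$. The second is (1). The third holds because $|O|\le k$ and greedy could have chosen $T$ or any $T+o$.

Rearranging gives $v-f(T')\le(1-1/k)(v-f(T))$. Since $f(\emptyset)\ge0$, after $k$ steps we have $v-f(S_j)\le(1-1/k)^kv$. Hence $f(S_j)\ge(1-(1-1/k)^k)\,v$, which proves Theorem 1. ∎

## 3. Reaching exactly $1-1/e$

The path used in the proof spares at most $k$ distinct elements from deletion. This lets us prune the tree.

**Corollary 3.** *The guarantee of Theorem 1 can be achieved in time $O(m(em)^k kn)$. In particular, there is a deterministic $(1-1/e)$-approximation running in time $2^{O(k\log(k+1))}n$.*

*Proof.* Let each call carry a set $K$ of spared elements, initially empty. After computing $S$, branch over all $A\subseteq S\setminus K$ with $|K|+|A|\le k$. The child deletes $S\setminus(K\cup A)$ and carries $K\cup A$.

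Always choosing $A=(S\cap O)\setminus K$ keeps $K\subseteq O$ and deletes exactly $S\setminus O$. So the path analyzed in Section 2 survives.

A call is determined by its depth together with the pairs (level, position in $S$) at which elements entered $K$. These pairs form a subset of $\{1,\dots,m\}\times\{1,\dots,k\}$ of size at most $k$. The number of calls is therefore at most
$$m\sum_{i\le k}\binom{mk}{i}\le m(em)^k.$$

For the last claim take $m=9k$. We have
$$\Big(1-\frac1k\Big)^k\le e^{-1-1/(2k)}\le\frac1e\Big(1-\frac1{2k+1}\Big)\le\frac1e-\frac1{9k}.$$
So the ratio is at least $1-(1-1/k)^k-1/m\ge1-1/e$. ∎

## 4. Random-order streams

In this model $n$ is known and the elements arrive once, in uniformly random order. The algorithm may query and output only sets of stored elements. The function $f$ is *symmetric* if $f(X)=f(E\setminus X)$ for all $X$.

The second algorithmic result of Rubinstein and Zhao [RZ22, Theorem 1.2] uses a buffer of size $\tilde O(k^2)$. For large $k$, their analysis gives ratio $1/2-\varepsilon$ in general and $0.5029$ for symmetric $f$. The latter again comes from factor-revealing programs. We keep essentially their algorithm and analyze it directly.

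**Theorem 4.** *For all integers $k\ge1$ and $m\ge2$, a random-order streaming algorithm storing $O(k^2m^2)$ elements has expected value at least $(1/2-3/m)\,\mathrm{OPT}$. If $f$ is symmetric, its expected value is at least $(0.505-3/m)\,\mathrm{OPT}$.*

For example, $m=1500$ gives ratio $0.503$ for symmetric functions with $O(k^2)$ stored elements.

### The algorithm

Put $p=1/(3km)$. Independently place each element in one of the windows $W_1,\dots,W_{3k}$, with probability $p$ each, and otherwise in the remainder. Thus $W=\bigcup_iW_i$ contains each element independently with probability $1/m$.

List the windows in order and then the remainder, shuffling each part uniformly. This gives a uniformly random permutation that is independent of the sizes of the parts. The algorithm can therefore realize the partition by drawing the sizes and cutting the stream into consecutive blocks.

1. Set $S_0=\emptyset$. For $i=1,\dots,3k$, let $S_i$ be a best set among $S_{i-1}$ and the sets $S_{i-1}+u$ with $u\in W_i$.
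2. Say that $u\notin W$ *passes test $i$* if $f(S_{i-1}+u)>f(S_i)$. Store the set $B$ of elements that pass some test. If more than $9k^2m^2$ elements do, abort and output $\emptyset$.
3. Output a best subset of $S_{3k}\cup B$ of size at most $k$.

The memory bound is immediate. In the analysis, $B$ is the full set of elements that pass some test, and $\rho\le\mathrm{OPT}$ is the value that step 3 would obtain with no abort rule. Fix an optimal set $O$ and define the random variable
$$v=\min\{f(Z):Z\setminus W=O\setminus W\}.$$
We prove three facts:

- **(a)** The algorithm aborts with probability at most $1/m$.
- **(b)** $\mathbb E[v]\ge(1-2/m)\,\mathrm{OPT}$.
- **(c)** In every outcome, $\rho\ge\alpha v$, where $\alpha=1/2$ in general and $\alpha=0.505$ for symmetric $f$.

Together they give expected value at least $\alpha(1-2/m)\mathrm{OPT}-\mathrm{OPT}/m\ge(\alpha-3/m)\mathrm{OPT}$, which proves Theorem 4.

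### Proof of (a)

Condition on the stream up to the end of $W_{i-1}$. Sort the remaining elements by decreasing $f(S_{i-1}+u)$. Each lies in $W_i$ independently with probability at least $p$.

An element can pass test $i$ only if it precedes every member of $W_i$ in this list. The expected number of such elements is at most $\sum_{j\ge1}(1-p)^j\le1/p$. Hence $\mathbb E|B|\le3k/p=9k^2m$, and Markov's inequality gives (a). ∎

### Proof of (b)

Assign each element independently and uniformly to one of $m$ classes $X_1,\dots,X_m$. Each class is distributed as $W$. Let $Z_j$ minimize $f$ among the sets that agree with $O$ outside $X_j$, so that $\mathbb E f(Z_j)=\mathbb E[v]$.

The sets $Z_j\setminus O$ are pairwise disjoint, and so are the sets $O\setminus Z_j$. Apply Lemma 2 to $f$ with $A=O$ and $T_j=Z_j$. Apply it also to the non-negative submodular function $X\mapsto f(E\setminus X)$ with $A=E\setminus O$ and $T_j=E\setminus Z_j$. This gives
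$$\sum_jf(O\cup Z_j)\ge(m-1)\mathrm{OPT},\qquad\sum_jf(O\cap Z_j)\ge(m-1)\mathrm{OPT}.$$
Since $f(Z_j)\ge f(O\cup Z_j)+f(O\cap Z_j)-\mathrm{OPT}$, we get $\sum_jf(Z_j)\ge(m-2)\mathrm{OPT}$. Taking expectations proves (b). ∎

### Proof of (c)

Fix an outcome. We may assume $v>0$ and rescale so that $v=1$. Put
$$H=O\cap B,\qquad L=O\setminus(W\cup B),\qquad\ell=|L|,$$
$$s_i=f(S_i),\qquad h_i=f(H\cup S_i).$$
Each set $H\cup L\cup S_i$ agrees with $O$ outside $W$, so its value is at least $1$. If $\ell=0$, then $\rho\ge f(H)\ge1$. So assume $\ell\ge1$.

No element of $L$ passes a test. By submodularity, for $0\le i<3k$,
$$1-h_i\ \le\ f(L\mid H\cup S_i)\ \le\ \sum_{o\in L}f(o\mid S_i)\ \le\ \ell\,(s_{i+1}-s_i).\tag{2}$$
Since $|H|+\ell\le k$, we have $s_i\le\rho$ and $h_i\le\rho$ for $i\le\ell$. Summing (2) over the indices $i,\dots,\ell-1$ gives $s_\ell-s_i\ge(1-i/\ell)(1-\rho)$. Hence
$$s_i\le2\rho-1+(1-\rho)\,i/\ell\qquad(0\le i\le\ell).\tag{3}$$
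Taking $i=0$ and using $s_0\ge0$ proves $\rho\ge1/2$.

Now let $f$ be symmetric, and suppose for contradiction that $\rho<0.505$. Put $d=\rho-f(H)$. We show that symmetry forces $d$ to be large, and that a large $d$ makes the first greedy steps gain more.

*Step 1: $d>0.11$.* Every $X\subseteq S_{3k}$ with $|X|\le\ell$ satisfies $f(X\mid H)\le d$, because $H\cup X$ is a candidate in step 3 of the algorithm. For $j\in\{1,2,3\}$ and $i\le j\ell$, split $S_i$ into $j$ such sets, possibly empty. Then (1) gives
$$h_i\le f(H)+jd=\rho+(j-1)d.$$
Summing (2) over $0\le i<3\ell$ now yields
$$s_{3\ell}\ge(1-\rho)+(1-\rho-d)+(1-\rho-2d)=3-3\rho-3d.$$
The sets $H\cup S_{3\ell}$ and $E\setminus H$ intersect in $S_{3\ell}$. So submodularity, non-negativity and symmetry give
$$s_{3\ell}\le h_{3\ell}+f(E\setminus H)=h_{3\ell}+f(H)\le(\rho+2d)+(\rho-d)=2\rho+d.$$
Comparing the two bounds gives $d\ge(3-5\rho)/4>0.11$.

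*Step 2: the contradiction.* Let $0\le i\le\ell$. Since $1/2\le\rho<0.505$, inequality (3) gives $s_i\le0.01+i/(2\ell)$. By submodularity and non-negativity,
$$h_i\le f(H)+s_i=\rho-d+s_i\le\rho-\Big(0.1-\frac i{2\ell}\Big).$$
Also $h_i\le\rho$. Write $x^+=\max(x,0)$ and sum (2) over $0\le i<\ell$:
$$\rho\ \ge\ s_\ell\ \ge\ 1-\rho+\frac1\ell\sum_{i=0}^{\ell-1}\Big(0.1-\frac i{2\ell}\Big)^+\ \ge\ 1-\rho+\int_0^1\Big(0.1-\frac x2\Big)^+dx\ =\ 1.01-\rho.$$
The last inequality holds because the integrand is non-increasing. Thus $\rho\ge0.505$, a contradiction. ∎
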